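\documentclass{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\mathrm d_\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\DDD}{\mathscr D}
\newcommand{\GGG}{\mathscr G}
\newcommand{\MMM}{\mathscr M}
\newcommand{\RRR}{\mathscr R}
\newcommand{\FF}{\mathfrak F}
\newcommand{\kk}{\mathsf k}
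\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Steady states of a non-linear kinetic Fokker-Planck equation]{Existence, stability and instability of non-equilibrium steady states of a non-linear kinetic Fokker-Planck equation in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q84, 35B35, 35B40, 82C05}
\keywords{Kinetic Fokker-Planck equation, BGK thermostats, Maxwell reflection, non-equilibrium steady states, non-uniqueness, instability}

\begin{document}

\begin{abstract}
We consider a kinetic Fokker-Planck equation in a bounded domain, with BGK thermostats and a non-isothermal Maxwell wall, whose diffusion coefficient depends on the total energy through a coupling parameter $\alpha\in[0,1]$. Evans and Medina constructed a locally stable steady state for small $\alpha$. We prove that steady states exist, and that the Cauchy problem is globally well posed, for every $\alpha\in[0,1]$. For $\alpha<1$ the solutions are bounded uniformly in time. If, in addition, the product of $\alpha$ and the spread of the imposed temperatures is small, the steady state is unique and attracts all solutions exponentially fast. Such a restriction cannot be dropped. For every $\alpha\in(0,1]$ and every domain, suitable thermostats produce arbitrarily many steady states, and others produce a single steady state which is unstable.
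\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas which exchanges heat with reservoirs at different temperatures does not in general relax to a Maxwellian. Its stationary distributions carry currents and are called non-equilibrium steady states (NESS). They are rarely explicit, and the $H$-theorem does not select them. For non-linear kinetic equations, most results on their existence, uniqueness and stability are therefore perturbative.

Evans and Medina \cite{EM} studied a kinetic Fokker-Planck (KFP) equation in which the gas acts on itself through its total energy, with intensity $\alpha$. They found a NESS for small $\alpha$, and showed that it attracts nearby data. The natural question left by their work is whether, for every $\alpha$, a NESS exists, is unique and is stable. We show that existence always holds, and that uniqueness and stability can both fail for any given $\alpha>0$. We also prove uniqueness and global stability in a regime which contains the weakly non-linear one.

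\subsection{Framework}
We keep the setting of \cite{EM}, but allow any $\alpha\in[0,1]$. Let $d\ge3$ and let $\Omega\subset\R^d$ be a bounded connected open set with $|\Omega|=1$. We assume that $\Omega=\{\dist>0\}$, where $\dist\in W^{2,\infty}(\R^d)$ is the signed distance near $\partial\Omega$. We fix a Lipschitz field $n$ with $|n|\le1$ and $n=-\nabla\dist$ near $\partial\Omega$. On $\OO=\Omega\times\R^d$ the equation reads
\begin{equation}\label{eq:NL}
\partial_tf=\LL_\Lambda f,\qquad \Lambda=\alpha\EE_f+(1-\alpha)\tau(x),\qquad \EE_f=\frac1d\int_\OO|v|^2f,
\end{equation}
where
\begin{gather*}
\LL_\Lambda f=-v\cdot\nabla_xf+\CC_\Lambda f+\GGG f,\qquad \CC_\Lambda f=\Lambda\Delta_vf+\Div_v(vf),\\
\GGG f=\sum_{j=1}^{\mathcal N}\eta_j\Ind_{\Omega_j}(\varrho_f\MM_{T_j}-f),\qquad \varrho_f=\int_{\R^d}f\dd v,\qquad \MM_T=\frac{e^{-|v|^2/2T}}{(2\pi T)^{d/2}}.
\end{gather*}
Here $\eta_j\ge0$ and $T_j>0$ are constants, and $\tau$ and the sets $\Omega_j\subset\Omega$ are measurable.

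Let $\Sigma=\partial\Omega\times\R^d$ and $\Sigma_\pm=\Sigma\cap\{\pm n\cdot v>0\}$. We write $\gamma f$ for the trace of $f$ and $\gamma_\pm f$ for its restrictions to $\Sigma_\pm$. We impose the Maxwell condition
\begin{equation}\label{eq:BC}
\gamma_-f=\RRR\gamma_+f:=(1-\iota)\,\gamma f\big(x,v-2(n\cdot v)n\big)+\iota\,\DDD\gamma f,
\end{equation}
with
\[
\DDD g=\MMM_\Theta\,\widetilde g,\qquad \widetilde g=\int_{\R^d}g\,(n\cdot v)_+\dd v,\qquad \MMM_\Theta=\sqrt{2\pi/\Theta}\,\MM_\Theta,
\]
where $\iota\in C(\partial\Omega;[0,1])$ and $\Theta\in W^{1,\infty}(\Omega)$. We denote by $T_-$ and $T_+$ the infimum and the supremum of all the temperatures $\tau(x)$, $\Theta(x)$, $T_j$, and we assume $0<T_-\le T_+<\infty$.

\subsection{Main results}
As in \cite{EM}, a weight $\omega=\la v\ra^{k_0}\exp(\zeta_0\la v\ra^{s_0})$ is \emph{admissible} if either $s_0=0$, $\zeta_0\ge0$ and $k_0>d+1$, or $s_0\in(0,1]$, $\zeta_0>0$ and $k_0\ge0$. We fix such a weight and write $\|f\|=\|\omega f\|_{L^2(\OO)}$ for the norm of $L^2_\omega$. Let $\PP_\omega$ be the set of probability densities in $L^2_\omega$.

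Solutions of \eqref{eq:NL}-\eqref{eq:BC} are continuous in time with values in $\PP_\omega$, and satisfy the equation in the sense of Subsection \ref{ssec:known}. A NESS is a solution which does not depend on time. By Theorem \ref{theo:known}(2) below, this notion is independent of $\omega$.

Our first result concerns the Cauchy problem for data of any size.

\begin{theo}\label{theo:Cauchy}
For every $\alpha\in[0,1]$ and $f_0\in\PP_\omega$, problem \eqref{eq:NL}-\eqref{eq:BC} has a unique global solution with initial datum $f_0$. If $\alpha<1$, then
\begin{equation}\label{eq:Ebound}
\EE_{f_t}\le e^{-(1-\alpha)t}\EE_{f_0}+C(1-\alpha)^{-3}\qquad\forall t\ge0,
\end{equation}
with $C$ independent of $\alpha$ and $f_0$. In that case there is also $K$, independent of $f_0$, such that $\|f_t\|\le K$ after a time which depends on $f_0$ only through $\|f_0\|$.
\end{theo}

Whether the energy stays bounded when $\iota\not\equiv0$ was left open in \cite[Subsection 1.4]{EM}. The next result removes the smallness of $\alpha$ from the existence statement of \cite[Theorem 1.2]{EM}.

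\begin{theo}\label{theo:exist}
For every $\alpha\in[0,1]$ there is a NESS. Every NESS $\FF$ satisfies $\nabla_v\FF\in L^2_\varsigma$ and $\FF\lesssim\varsigma^{-1}$ for all admissible weights $\varsigma$. If $\alpha<1$, there are finitely many NESS.
\end{theo}

At the endpoint $\alpha=1$ the thermostat $\tau$ disappears, and only the wall and the BGK terms can fix the energy. No assumption on them is needed. We turn to uniqueness and stability.

\begin{theo}\label{theo:stab}
Fix $\Omega$, $\iota$, $(\eta_j,\Omega_j)_j$, $\omega$, and constants $\bar\alpha<1$ and $M\ge1$. There are $\eps_0,\lambda>0$ with the following property. Assume that $M^{-1}\le T_-\le T_+\le M$, $|\nabla\Theta|\le M$, $0\le\alpha\le\bar\alpha$ and
\begin{equation}\label{eq:small}
\alpha\,(T_+-T_-)\le\eps_0.
\end{equation}
Then there is exactly one NESS $\FF$, and for every $f_0\in\PP_\omega$,
\[
\|f_t-\FF\|\le C(\|f_0\|)\,e^{-\lambda t}\|f_0-\FF\|\qquad\forall t\ge0.
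\]
\end{theo}

For small $\alpha$ and arbitrary temperatures, this makes the local stability of \cite[Theorem 1.3]{EM} global, with a threshold independent of the initial datum. It also covers every $\alpha<1$ when the temperatures are close to one another. Our last theorem shows that \eqref{eq:small} cannot be removed.

\begin{theo}\label{theo:counter}
Let $\Omega$ be any domain as above, let $\iota\equiv0$, and let $\alpha\in(0,1]$. Each of the following occurs for a suitable constant $\tau$ and finitely many BGK thermostats, which use three temperatures.
\begin{enumerate}
\item There are at least $N$ distinct NESS, where $N$ is any prescribed integer.
\item There is exactly one NESS $\FF$, and it is unstable. The linearized operator at $\FF$ has a positive eigenvalue, and there is $\delta>0$ such that every neighbourhood of $\FF$ in $\PP_\omega$ contains a datum $f_0$ with $\sup_{t\ge0}\|f_t-\FF\|\ge\delta$.
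\end{enumerate}
\end{theo}

In case (2) the equation has no stable steady state at all. Hence the stability theorem of \cite{EM} does not extend to the whole range of $\alpha$, and its threshold cannot be chosen independently of the thermostats.

Some questions remain. The constants $K$, $\eps_0$ and $\lambda$ come from compactness arguments and are not explicit. For $\alpha=1$ we do not prove bounds uniform in time. The examples have a specular wall, and we do not describe their long-time dynamics.

\subsection{Physical motivation and state of the art}
The Fokker-Planck term in \eqref{eq:NL} is the sum of $\alpha\CC_{\EE_f}$, a self-interaction which conserves the total energy, and of a bath $(1-\alpha)\CC_\tau$. The BGK terms and the diffusive wall replace the velocity of a particle by a new one, drawn at the temperature of the reservoir.

The self-interaction was introduced by Carlen, Esposito, Lebowitz, Marra and Mouhot \cite{CELMM}. They work on the torus with spatially uniform thermostats, where $\EE_f$ solves a closed linear differential equation, and they prove uniqueness and global exponential stability of the NESS. When the thermostats are localized, the heat they supply depends on where the particles are. Theorem \ref{theo:counter} shows that this feedback can destroy both properties.

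In a bounded domain, the linear KFP equation with Maxwell reflection is treated by Carrapatoso and Mischler \cite{CMk,CMl} and, for non-isothermal walls, by Carrapatoso, Gabriel, Medina and Mischler \cite{CGMM}. Evans and Medina \cite{EM} added the BGK terms, and we use their linear results. To our knowledge, their non-linear theorems are the only earlier ones for \eqref{eq:NL}-\eqref{eq:BC}.

For non-linear BGK models we refer to \cite{CELMM2,EMe1,EMe2}, and for perturbative results on the Boltzmann and Landau equations with non-isothermal walls to \cite{Med,KS}. Evans and Pilakoutas \cite{EP} recently proved convergence to a NESS for a thermostatted Boltzmann equation on the torus, for a coupling which is small in terms of the size of the data. They remark that some restriction on the coupling may be necessary in their model. Theorem \ref{theo:counter} establishes such a necessity for \eqref{eq:NL}.

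\subsection{First observations and strategy of the proofs}
Let $\FF_\Lambda$ be the steady state of the linear equation with a given coefficient $\Lambda(x)$. As in \cite{EM}, the NESS correspond to the fixed points of
\begin{equation}\label{eq:F}
\mathscr F(\nu)=\EE_{\FF_{\alpha\nu+(1-\alpha)\tau}}.
\end{equation}

\smallskip\noindent\emph{Energy bound.} The heat emitted by the wall is proportional to the particle flux. This flux is classically controlled by multipliers of the form $(n\cdot v)\phi(v)$, see \cite{AM,Mis,CMk}. By spreading $\phi$ over a large range of velocities, we make the resulting bound sublinear in $\Lambda$. This is enough when $\alpha<1$. For $\alpha=1$ we use the entropy balance to show that the reservoirs cannot heat a very hot gas, nor cool a very cold one.

\smallskip\noindent\emph{Global stability.} If exponential decay fails, compactness produces a non-zero bounded solution, defined for all negative times, of a limiting linear equation. This principle is familiar from the theory of exponential dichotomies \cite{SS}. In the limit, either $\alpha=0$ or all temperatures agree, and we exclude such a solution in both cases.

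\smallskip\noindent\emph{Counterexamples.} The mechanism is the following. A very small cold thermostat traps particles, and a very hot one is placed next to it. Raising $\Lambda$ releases more particles into the hot region, which raises the energy and hence $\Lambda$. This gives multiple steady states. Moreover, the outflow after a sudden rise of $\Lambda$ exceeds its eventual value, since the edge of the trap empties slowly. The gain of the feedback can then be below one for static perturbations, which gives uniqueness, and above one for growing perturbations, which gives instability.

\subsection{Structure of the paper}
Section \ref{sec:tool} collects the linear tools. Section \ref{sec:balance} establishes the balance laws and Theorem \ref{theo:Cauchy}. Theorems \ref{theo:exist} and \ref{theo:stab} are proved in Sections \ref{sec:exist} and \ref{sec:stab}. In Section \ref{sec:micro} we compute the effect of very small thermostats, and in Section \ref{sec:counter} we deduce Theorem \ref{theo:counter}.

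\subsection{Notation}
We set $\la v\ra^2=1+|v|^2$ and $\eta=\sum_j\eta_j\Ind_{\Omega_j}$. We fix a smooth, radial, radially non-increasing $\chi$ with $\Ind_{|v|\le1}\le\chi\le\Ind_{|v|\le2}$, and put $\chi_R=\chi(\cdot/R)$. The norm $\|\cdot\|_2$ is the unweighted $L^2$ norm in the space variable. Positive constants $c,C$ may change from line to line. Relations involving $\ddt$ are meant in integrated form, between any two times.

\section{Toolbox}\label{sec:tool}

\subsection{Known results}\label{ssec:known}
Let $I$ be a compact time interval, let $\Lambda(t,x)$ be measurable with $0<\Lambda_0\le\Lambda\le\Lambda_1$, and let $H\in L^2(I;L^2_\omega)$ be a vector field. We consider
\begin{equation}\label{eq:lin}
\partial_th=\LL_\Lambda h+\Div_vH,\qquad\gamma_-h=\RRR\gamma_+h.
\end{equation}
A \emph{solution} is a distributional solution $h\in L^\infty(I;L^2_\omega)$ with $\nabla_vh\in L^2(I;L^2_\omega)$, whose trace satisfies the boundary condition almost everywhere. On a non-compact interval we ask this on every compact subinterval.

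The first part of the next statement is the trace theorem \cite[Theorem 2.8]{CMl}, see also \cite{Mis}. The second part is \cite[Theorem 3.3, Propositions 3.6 and 4.2]{EM}.

\begin{theo}\label{theo:known}
\textup{(1)} Let $h$ have the above regularity and satisfy $\partial_th+v\cdot\nabla_xh=\CC_\Lambda h+S+\Div_vH$ in the sense of distributions, with $S\in L^2(I;L^2_\omega)$. Then $h\in C(I;L^1_{\rm loc})$, and $h$ has a trace $\gamma h$ which is locally square integrable on $I\times\Sigma$ for the weight $(n\cdot v)^2$. Moreover
\begin{multline}\label{eq:Green}
\ddt\int_\OO\beta(h)\varphi+\int_\Sigma\beta(\gamma h)\varphi\,n\cdot v\\
=\int_\OO\Big\{\beta(h)\,v\cdot\nabla_x\varphi-(\Lambda\nabla_vh+vh+H)\cdot\nabla_v(\beta'(h)\varphi)+S\beta'(h)\varphi\Big\}
\end{multline}
for all $\beta\in C^2(\R)$ with $\beta''$ compactly supported and all Lipschitz $\varphi(x,v)$ vanishing for large $|v|$.

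\textup{(2)} If $\Lambda=\Lambda(x)$ and $H=0$, then \eqref{eq:lin} is solved by a positive, strongly continuous semigroup $S_\Lambda$ on $L^2_\omega$. It has a unique stationary probability density $\FF_\Lambda$, and $\nabla_v\FF_\Lambda\in L^2_\varsigma$, $\FF_\Lambda\lesssim\varsigma^{-1}$ for every admissible $\varsigma$. There are $C,c>0$ such that $\|S_\Lambda(t)h\|\le Ce^{-ct}\|h\|$ whenever $\int_\OO h=0$.
\end{theo}

\subsection{Time-dependent coefficients}
We call a family of problems \eqref{eq:lin} \emph{uniform} if $\Omega,\iota,\eta_j,\Omega_j,\omega$ are fixed and $\Lambda^{\pm1}$, $\Theta^{\pm1}$, $T_j^{\pm1}$, $\nabla\Theta$ have a common bound. We often use that $\la v\ra^2\omega^{-1}\in L^2(\R^d)$. The next proof relies on the modified weight of \cite[Lemma 2.1]{CGMM}.

\begin{lem}\label{lem:energy}
There are a weight $\varpi(x,v)$ comparable to $\omega^2$ and constants $c,C,R_0$ such that every solution of \eqref{eq:lin} satisfies
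\begin{gather}
\int_I\int_\Sigma(\gamma h)^2(n\cdot v)^2\frac{\omega^2}{\la v\ra^2}\le C\sup_I\|h\|^2+C\int_I\big(\|h\|^2+\|\nabla_vh\|^2+\|H\|^2\big),\label{eq:trace}\\
\ddt\int_\OO h^2\varpi+c\|h\|^2+c\Lambda_0\|\nabla_vh\|^2\le C\|\Ind_{|v|\le R_0}h\|^2+\frac C{\Lambda_0}\|H\|^2.\label{eq:energy}
\end{gather}
The constants do not depend on $\Lambda_0$ and are the same throughout a uniform family. Moreover $\int_\OO h$ is constant in time.
\end{lem}

\begin{proof}
Let $\beta_k\nearrow s^2$ be even functions with $\beta_k(0)=0$ and with compactly supported $\beta_k''$ satisfying $0\le\beta_k''\nearrow2$. In \eqref{eq:Green} take $\beta=\beta_k$ and $\varphi=(n\cdot v)\omega^2\la v\ra^{-2}\chi_R$. Letting $k\to\infty$ and $R\to\infty$ gives \eqref{eq:trace}. By the Cauchy-Schwarz inequality, $\widetilde{|\gamma h|}\in L^2(I\times\partial\Omega)$ and $(n\cdot v)\gamma h$ is integrable. The choice $\beta(s)=s$, $\varphi=\chi_R$ then gives the conservation of mass.

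Set $\varpi_0=\chi_A\MMM_\Theta^{-1}+(1-\chi_A)\omega^2$ and $\varpi=\varpi_0\,(1+\frac12\la v\ra^{-4}n\cdot v)$. For large $A$,
\begin{equation}\label{eq:twist}
\int\MMM_\Theta^2\varpi_0\,(n\cdot v)_-\dd v\;\int\varpi^{-1}(n\cdot v)_+\dd v\le1\quad\text{on }\partial\Omega.
\end{equation}
Indeed, as $A\to\infty$ the first factor tends to $1$ and the second to a limit smaller than $1$, uniformly in $x$. We have $\varpi\le\varpi_0$ on $\Sigma_-$ and $\varpi\ge\varpi_0$ on $\Sigma_+$. The boundary condition and the convexity of $\beta_k$ thus give
\[
\int_\Sigma\beta_k(\gamma h)\varpi\chi_R\,n\cdot v\ge\int_{\Sigma_+}\iota\,\beta_k(\gamma h)\varpi\chi_R\,n\cdot v-\int_{\Sigma_-}\iota\,(\DDD\gamma h)^2\varpi_0|n\cdot v|.
\]
The last term is integrable in time. As $k,R\to\infty$, the right-hand side increases to a limit which is non-negative, by \eqref{eq:twist} and the Cauchy-Schwarz inequality. Hence \eqref{eq:Green} with $\varphi=\varpi\chi_R$ yields
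\begin{multline*}
\ddt\int h^2\varpi+2\int\Lambda|\nabla_vh|^2\varpi\le\int h^2\big(\Lambda\Delta_v\varpi-v\cdot\nabla_v\varpi+d\,\varpi+v\cdot\nabla_x\varpi\big)\\
+2\int h\varpi\,\GGG h-2\int H\cdot\nabla_v(h\varpi).
\end{multline*}
The bracket is locally bounded, and it is at most $-c\,\varpi$ for large $|v|$ because $\omega$ is admissible. The BGK term is at most $C\|\varrho_h\|_2\|h\|$. For every $\kappa>0$ there is $R$ such that
\begin{equation}\label{eq:split}
\|\varrho_h\|_2+|\EE_h|\le\kappa\|h\|+C\|\Ind_{|v|\le R}h\|.
\end{equation}
Since $|\nabla_v\varpi|\le C\varpi$, Young's inequality gives \eqref{eq:energy}.
\end{proof}

\begin{lem}\label{lem:compact}
Let $h_k$ solve a uniform sequence of problems \eqref{eq:lin} on $I$, with $h_k$ bounded in $L^\infty(I;L^2_\omega)$ and $H_k$ bounded in $L^2(I;L^2_\omega)$. Along a subsequence, $\Lambda_k$ converges weakly-$*$, $H_k$ converges weakly, the temperatures of the wall and of the BGK terms converge uniformly, and
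\[
h_k\to h\ \text{ in }L^2(I\times\Omega\times\{|v|\le R\})\ \text{ for all }R,\qquad\EE_{h_k}\to\EE_h\ \text{ in }L^2(I),
\]
where $h$ solves the limiting problem.
\end{lem}

\begin{proof}
By \eqref{eq:energy}, $\nabla_vh_k$ is bounded in $L^2(I;L^2_\omega)$, so $(\partial_t+v\cdot\nabla_x)h_k$ is locally bounded in $L^2_{t,x}H^{-1}_v$. By the averaging lemma of \cite{DL}, the averages of $h_k$ against test functions of $v$ are locally bounded in $H^{1/4}_{t,x}$. Together with the bound on $\nabla_vh_k$, this gives compactness in $L^2$ away from $\partial\Omega$.

Near the boundary, \eqref{eq:Green} with $\varphi=\min(\dist/r,1)(n\cdot v)\chi_R$ and $\beta\nearrow s^2$ gives
\[
\int_I\int_{\dist<r}h_k^2(n\cdot v)^2\chi_R\le C_R\,r.
\]
By the $H^1_v$ bound, the integral of $h_k^2$ over $\{\dist<r,\ |n\cdot v|<\kappa\}$ is at most $C\kappa$. Its integral over $\{\dist<r,\ |v|\le R\}$ is therefore at most $C\kappa+C_Rr/\kappa^2$. The convergence of $h_k$ follows, and that of $\EE_{h_k}$ follows from \eqref{eq:split}.

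We can now pass to the limit in the equation. The traces converge weakly in the space defined by \eqref{eq:trace}, and \eqref{eq:Green} with $\beta(s)=s$ identifies their limit as $\gamma h$. Hence the boundary condition is preserved.
\end{proof}

\begin{lem}\label{lem:wp}
For every initial datum in $L^2_\omega$, problem \eqref{eq:lin} has a unique solution, and it belongs to $C(I;L^2_\omega)$. If $H=0$, non-negative data give non-negative solutions.
\end{lem}

\begin{proof}
Uniqueness follows from \eqref{eq:energy}. Take $\Lambda_k\to\Lambda$ almost everywhere, piecewise constant in time and with the same bounds, and test functions $H_k\to H$ in $L^2(I;L^2_\omega)$. Theorem \ref{theo:known}(2) and Duhamel's formula provide solutions $h_k$, and Lemma \ref{lem:compact} provides a solution $h$, which has the same initial datum by \eqref{eq:Green}. The difference $h-h_k$ solves \eqref{eq:lin} with coefficient $\Lambda_k$ and source field $H-H_k+(\Lambda-\Lambda_k)\nabla_vh$. By \eqref{eq:energy}, $\sup_I\|h-h_k\|\to0$, which gives continuity and positivity.
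\end{proof}

\begin{lem}\label{lem:ancient}
Let $h_k$ solve a uniform sequence of problems \eqref{eq:lin} on $[-t_k,0]$, where $t_k\to\infty$. Assume that
\[
\|h_k(0)\|=1,\qquad\|h_k(t)\|\le e^{|t|/k},\qquad\|H_k(t)\|\le C|\EE_{h_k(t)}|.
\]
Then a subsequence converges as in Lemma \ref{lem:compact}, on every compact interval, to a solution $h\not\equiv0$ on $(-\infty,0]$ with $\|h(t)\|\le1$.
\end{lem}

\begin{proof}
Only $h\not\equiv0$ needs a proof. By \eqref{eq:energy}, \eqref{eq:split} and Gr\"onwall's lemma, there are $c,C,R$ such that
\[
1\le Ce^{-cs+2s/k}+C\int_{-s}^0\|\Ind_{|v|\le R}h_k\|^2\qquad\text{for }0<s\le t_k.
\]
Fix $s$ with $Ce^{-cs}\le1/2$ and let $k\to\infty$.
\end{proof}

\subsection{Linear response}

\begin{lem}\label{lem:resolvent}
Let $\Lambda=\Lambda(x)$, $z\ge0$ and $H\in L^2_\omega$. The equation $(z-\LL_\Lambda)h=\Div_vH$, with \eqref{eq:BC}, has a unique solution $h=\mathsf R_zH$ of zero mass, and $\|h\|+\|\nabla_vh\|\le C\|H\|$. The function
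\[
D(\Lambda,z):=\EE_{\mathsf R_z\nabla_v\FF_\Lambda}
\]
is continuous in $z$ and tends to $0$ as $z\to\infty$. The map $s\mapsto\EE_{\FF_{\Lambda+s}}$ is real analytic near $s=0$, with derivative $D(\Lambda,0)$ at $0$.
\end{lem}

\begin{proof}
Let $e^{zt}g_t$ solve \eqref{eq:lin} with source field $e^{zt}H$ and $g_0=0$. Then $g_t$ has zero mass and $g_{t+s}=g_t+e^{-zt}S_\Lambda(t)g_s$. By Theorem \ref{theo:known}(2), $g_t$ converges to some $h$ with $\|h\|\le C\|H\|$. Letting $s\to\infty$ shows that $h$ is a stationary solution. Uniqueness also follows from the decay of $S_\Lambda$.

Estimate \eqref{eq:energy} gives $z\|h\|^2+\|\nabla_vh\|^2\le C\|h\|^2+C\|H\|^2$, hence the gradient bound and the limit as $z\to\infty$. Continuity follows from $\mathsf R_z-\mathsf R_{z'}=(z'-z)\int_0^\infty e^{-zt}S_\Lambda(t)\mathsf R_{z'}\dd t$. Finally, $\FF_{\Lambda+s}=\FF_\Lambda+s\,\mathsf R_0\nabla_v\FF_{\Lambda+s}$, and for small $s$ this equation is solved by a Neumann series.
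\end{proof}

\section{Balance laws and proof of Theorem \ref{theo:Cauchy}}\label{sec:balance}

\subsection{Energy and entropy}
Let $f$ solve \eqref{eq:lin} with $H=0$ and take values in $\PP_\omega$. At each time, the velocities absorbed and emitted by the reservoirs are described by the measures
\begin{align*}
\int\phi\dd\mu^a&=\int_{\Sigma_+}\iota\,\phi\,\gamma f\,n\cdot v+\int_\OO\eta\,\phi f,\\
\int\phi\dd\mu^e&=\int_{\Sigma_-}\iota\,\phi\,\DDD\gamma f\,|n\cdot v|+\sum_j\eta_j\int_{\Omega_j\times\R^d}\phi\,\varrho_f\MM_{T_j}.
\end{align*}
Both have mass $m=m_w+m_b$, where $m_w=\int_{\partial\Omega}\iota\,\widetilde{\gamma f}$ and $m_b=\int_\OO\eta f$. We set
\[
\cA=\int|v|^2\dd\mu^a,\qquad\cB=\int|v|^2\dd\mu^e,\qquad\II=\int_\OO\frac{|\nabla_vf|^2}f,\qquad\bar\Lambda(t)=\sup_x\Lambda(t,x).
\]
Gaussian integration gives $dT_-m\le\cB\le(d+1)T_+m$. For radial $\phi\in C_c^\infty(\R^d)$, formula \eqref{eq:Green} reads
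\begin{equation}\label{eq:radial}
\ddt\int f\phi=\int f(\Lambda\Delta\phi-v\cdot\nabla\phi)+\int\phi\dd(\mu^e-\mu^a).
\end{equation}
If moreover $\phi\ge0$, we test with $\psi=(n\cdot v)\phi$. The boundary integrand is then non-negative, and we keep only its diffusive incoming part:
\begin{equation}\label{eq:flux}
\ddt\int f\psi+c_\phi m_w\le\int f\,\big|v\cdot\nabla_x\psi+\Lambda\Delta_v\psi-v\cdot\nabla_v\psi-\eta\psi\big|,
\end{equation}
where $c_\phi=\inf_{\partial\Omega}\int\phi\,\MMM_\Theta(n\cdot v)_-^2\dd v$. For $\psi_R=(n\cdot v)\chi_R$ with $R\ge1$, this gives
\begin{equation}\label{eq:fluxR}
\ddt\int f\psi_R+c\,m_w\le C\Big(R^2+\frac{\bar\Lambda}R\Big)\int_{|v|\le2R}f,
\end{equation}
with constants independent of $R$ and $\Lambda$.

\begin{lem}\label{lem:balance}
The functions $\cA$, $\cB$ and $\II$ are locally integrable in time, and
\begin{gather}
\ddt\EE_f=2\int\Lambda f-2\EE_f+\frac{\cB-\cA}d,\label{eq:Ebal}\\
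\ddt\int f\log f+\int\Lambda\frac{|\nabla_vf|^2}f\le d+\frac{\cA}{2T_-}-\frac{\cB}{2T_+}.\label{eq:Hbal}
\end{gather}
For each $R\ge1$ there is a linear functional $Y_R$ of $f$ such that
\begin{equation}\label{eq:Y}
|Y_R-\EE_f|\le CR,\qquad\ddt Y_R\le2(\bar\Lambda-\EE_f)+C\frac{\bar\Lambda}R+CR^2,
\end{equation}
with $C$ independent of $R$ and $\Lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:trace}, $m$ and $\cB$ are locally integrable. Take $\phi=|v|^2\chi_R$ in \eqref{eq:radial} and let $R\to\infty$. The term with $\mu^a$ converges monotonically and the others have finite limits. This proves the integrability of $\cA$ and \eqref{eq:Ebal}. Since $\cB\le C(1+m_w)$, inequality \eqref{eq:fluxR} gives \eqref{eq:Y} for $Y_R=\EE_f+C_1\int f\psi_R$, with $C_1$ large enough.

For the entropy, let $\beta_k(0)=0$ and $\beta_k'(1)=1$, with $\beta_k''\in C_c((0,\infty))$ and $0\le\beta_k''\nearrow1/s$. Then $s\beta_k'-\beta_k\le s$ and $|\beta_k'|\le1+|\log s|$. We use \eqref{eq:Green} with $\varphi=\chi_R$ and let $R\to\infty$. The friction term becomes $d\int(f\beta_k'(f)-\beta_k(f))\le d$. By convexity, as in the Darroz\`es-Guiraud inequality \cite{DG},
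\begin{multline*}
\ddt\int\beta_k(f)+\int\Lambda\beta_k''(f)|\nabla_vf|^2\le d+\int_{\Sigma_+}\iota\,(\DDD\gamma f-\gamma f)\,\beta_k'(\DDD\gamma f)\,n\cdot v\\
+\sum_j\eta_j\int_{\Omega_j\times\R^d}(\varrho_f\MM_{T_j}-f)\,\beta_k'(\varrho_f\MM_{T_j}).
\end{multline*}
Dominated convergence applies on the right, because $\cA$ is integrable and $\widetilde{\gamma f}$, $\varrho_f$ are square integrable. In the limit, the parts of $1+\log$ which do not depend on $v$ integrate to zero. What remains is $|v|^2/2T$, with $T$ the temperature of the reservoir, integrated against the absorbed minus the emitted particles. This gives \eqref{eq:Hbal}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:Cauchy}}
\emph{Step 1. (Local well-posedness)} Let $e_0=\EE_{f_0}>0$ and let $X$ be the set of $e\in C([0,t_0])$ with $|e-e_0|\le e_0/2$, where $t_0\le1$. Let $f^e$ solve \eqref{eq:lin} with $H=0$, datum $f_0$ and $\Lambda=\alpha e+(1-\alpha)\tau$. By \eqref{eq:energy},
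\begin{equation}\label{eq:diff}
\|f^e_t-f^{e'}_t\|^2+\int_0^t\|\nabla_v(f^e-f^{e'})\|^2\le C\int_0^t|e-e'|^2\|\nabla_vf^{e'}\|^2.
\end{equation}
Taking $e'=e_0$, we see that $\int_0^{t_0}\|\nabla_vf^e\|^2$ and $\sup_{t\le t_0}\|f_t^e-f_0\|$ tend to $0$ with $t_0$, uniformly in $e\in X$. By \eqref{eq:diff} again, $e\mapsto\EE_{f^e}$ is a contraction of $X$ for small $t_0$. The same inequality and Gr\"onwall's lemma give uniqueness on any compact interval.

\medskip\noindent\emph{Step 2. (Energy bound and global existence)} We insert $\bar\Lambda\le\alpha\EE_f+T_+$ in \eqref{eq:Y}. If $\alpha<1$, we take $R=C_2/(1-\alpha)$ with $C_2$ large and get
\[
\ddt Y_R\le-(1-\alpha)Y_R+C(1-\alpha)^{-2},
\]
which implies \eqref{eq:Ebound}. If $\alpha=1$, the choice $R=1$ shows that $\EE_f$ grows at most exponentially.

Thus $\Lambda$ is bounded above on bounded time intervals. So is $\|f_t\|$, because the constants in \eqref{eq:energy} do not depend on $\Lambda_0$. The inequality $1\le Cr^{d/2}\|f\|+d\EE_f/r^2$, valid for all $r>0$, gives $\EE_f\ge c\|f\|^{-4/d}$. Hence $\Lambda$ is also bounded below. If the maximal time of existence were finite, Lemma \ref{lem:wp} would extend $f$ continuously up to that time, and Step 1 would extend it further.

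\medskip\noindent\emph{Step 3. (Absorbing ball)} We claim that, for any uniform family with $H=0$, there is $k$ such that all solutions with values in $\PP_\omega$ satisfy
\begin{equation}\label{eq:absorb}
\|f_t\|\le k\big(e^{-t/k}\|f_0\|+1\big).
\end{equation}
Otherwise, for each $k$ there are a solution $f_k$ and a first time $t_k$ at which equality holds. Since $\|f_k(t)\|\le Ce^{Ct}\|f_k(0)\|$, we have $t_k\to\infty$. Lemma \ref{lem:ancient} applies to $h_k=f_k(t_k+\cdot)/\|f_k(t_k)\|$. These functions are non-negative with mass at most $1/k$, so their limit vanishes. This is a contradiction.

If $\alpha<1$, then by \eqref{eq:Ebound} the coefficient $\Lambda$ lies in a fixed compact subset of $(0,\infty)$ after a time depending on $\EE_{f_0}$. We apply \eqref{eq:absorb} from that time on. \qed

\section{Proof of Theorem \ref{theo:exist}}\label{sec:exist}

Every NESS is of the form $\FF_\Lambda$, so the stated bounds follow from Theorem \ref{theo:known}(2).

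\subsection{The case $\alpha<1$}
By Lemma \ref{lem:resolvent}, the function $\mathscr F$ in \eqref{eq:F} is analytic near $[0,\infty)$, and $\mathscr F(0)>0$. We apply \eqref{eq:Y} to the linear steady state with $R=(1+\nu)^{1/3}$ and find
\[
\mathscr F(\nu)\le\alpha\nu+C(1+\nu)^{2/3}.
\]
The zeros of $\mathscr F(\nu)-\nu$ thus form a non-empty compact set, which is finite by analyticity.

\subsection{The case $\alpha=1$}
The coefficient $\Lambda$ is now constant. By the intermediate value theorem, it suffices to prove the following.

\begin{prop}
We have $\EE_{\FF_\Lambda}\ge\Lambda$ for all small constants $\Lambda>0$, and $\EE_{\FF_\Lambda}\le\Lambda$ for all large ones.
\end{prop}

\begin{proof}
Write $f=\FF_\Lambda$ and $\EE=\EE_f$. Since $f$ and its trace have moments of all orders, test functions of polynomial growth are allowed. We call $\Lambda$ \emph{cold} if $\EE<\Lambda\le\min(1,T_-/2)$, and \emph{hot} if $\EE>\Lambda\ge\max(1,T_-)$. We must show that cold values are bounded away from $0$ and that hot values are bounded. The constants below do not depend on $\Lambda$.

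\medskip\noindent\emph{Step 1. (Entropy production)} By \eqref{eq:Ebal}, $\cA-\cB=2d(\Lambda-\EE)$. This is non-zero in both cases, so $m>0$. Set
\[
J=\Lambda\nabla_vf+vf,\qquad\Pi=\frac1\Lambda\int\frac{|J|^2}f=\Lambda\II-2d+\frac{d\EE}\Lambda.
\]
By \eqref{eq:Hbal},
\[
\Pi\le\frac\cB{2T_-}+\frac{\cA-\cB}2\Big(\frac1{T_-}-\frac1\Lambda\Big).
\]
In the hot case $\cA<\cB$ and the last term is non-positive. In the cold case it is at most $-(\cA-\cB)/2T_-$. In both cases,
\begin{equation}\label{eq:Clausius}
\Pi+\cA+\cB\le Cm.
\end{equation}

\medskip\noindent\emph{Step 2. (Specular wall)} If $\iota\equiv0$, then
\[
|\cA-d\Lambda m|=\Big|\int\eta\,v\cdot J\Big|\le C\sqrt{\cA\Lambda\Pi}\le C\sqrt{\cA\Lambda m}.
\]
Hence $c\Lambda m\le\cA\le C\Lambda m$. In the cold case $\cA>\cB\ge cm$, so $\Lambda\ge c$. In the hot case \eqref{eq:Clausius} gives $\Lambda\le C$. From now on we assume $\iota\not\equiv0$.

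\medskip\noindent\emph{Step 3. (Lower bound on $m$)} Let $U$ be a ball centred on $\partial\Omega$ such that $\inf_{U\cap\partial\Omega}\iota>0$. There is a Lipschitz field $b$ with $\Div b\ge1$ in $\Omega$ and $b=0$ on $\partial\Omega\setminus U$. Indeed, $b_0=-2\dist\,n$ vanishes on $\partial\Omega$, and $\Div b_0\ge1$ outside a compact subset of $\Omega$. Choose $g\in C_c^\infty(\Omega\cup U)$ with zero integral, non-negative in $\Omega$ and large on that subset. As $\Omega\cup U$ is connected, $g=\Div b_1$ for some $b_1\in C_c^\infty(\Omega\cup U)$. We take $b=b_0+b_1$.

We test the equation with $v\cdot b$, and use $\int vf\dd v=\int J\dd v$ and $\int v\otimes vf\dd v=\Lambda\varrho_f\,\mathrm{Id}+\int v\otimes J\dd v$:
\[
\Lambda\int_\Omega\varrho_f\Div b=\int_\Sigma\gamma f\,(v\cdot b)(n\cdot v)+\int_\OO\big\{(1+\eta)J\cdot b-(v\otimes J):\nabla b\big\}.
\]
By the choice of $U$, the boundary term is at most $C(m+\cA+\cB)$. The last integral is at most $C\sqrt{\Lambda\Pi(1+\EE)}$. With \eqref{eq:Clausius} we obtain $\Lambda\le Cm(1+\EE)$. Since $\EE\le1$ in the cold case and $\EE\le\Lambda+Cm$ in the hot case,
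\begin{equation}\label{eq:mlower}
m\ge c\Lambda\quad\text{(cold)},\qquad m\ge c\quad\text{(hot)}.
\end{equation}

\medskip\noindent\emph{Step 4. (Cold case)} Let $Z=\int f|v|^4\la v\ra^{-2}$ and $\xi=v|v|^2\la v\ra^{-2}$. Then $\Div\xi\le(d+2)|v|^2$ and $\int f|\xi|^2\le Z$, so
\[
Z=\Lambda\int f\Div\xi+\int J\cdot\xi\le C\Lambda^2+\sqrt{\Lambda\Pi Z}.
\]
Hence $Z\le C\Lambda^2+C\Lambda m$. Fix a non-zero smooth radial $\phi\ge0$ supported in $\{1\le|v|\le2\}$. Inequality \eqref{eq:flux} gives $m_w\le CZ$, and then \eqref{eq:radial} gives
\[
cm\le\int\phi\dd\mu^e\le CZ+Cm_w\le C\Lambda^2+C\Lambda m.
\]
For small $\Lambda$ this contradicts \eqref{eq:mlower}.

\medskip\noindent\emph{Step 5. (Hot case)} We compare the distribution of speeds with $\MM_\Lambda$ by Stein's method \cite{Stein}. Let $R\ge1$ and $g=\chi_R-\int\chi_R\MM_\Lambda$. The radial solution of $\Lambda\Delta\phi-v\cdot\nabla\phi=g$ with $\phi(0)=0$ is given by
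\[
\Lambda r^{d-1}\MM_\Lambda(r)\phi'(r)=\int_0^rg\,\MM_\Lambda s^{d-1}\dd s=-\int_r^\infty g\,\MM_\Lambda s^{d-1}\dd s.
\]
We use the first expression for $r^2\le\Lambda$ and the second for $r^2\ge\Lambda$. Since $|g|\le1$, we get $|\phi'(r)|\le Cr/\Lambda$, with $C$ independent of $R$. By \eqref{eq:radial} and \eqref{eq:Clausius},
\[
\int f\chi_R\le CR^d\Lambda^{-d/2}+Cm/\Lambda.
\]
We combine this with \eqref{eq:fluxR} and with $m_b\le C\int f\chi_R+\cA/R^2$:
\[
m\le C\Big(R^2+\frac\Lambda R\Big)\Big(\frac{R^d}{\Lambda^{d/2}}+\frac m\Lambda\Big)+\frac{Cm}{R^2}.
\]
Fix $R$ large. For large $\Lambda$ the terms containing $m$ are absorbed, and $m\le C\Lambda^{1-d/2}$. As $d\ge3$, this contradicts \eqref{eq:mlower} for large $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{theo:stab}}\label{sec:stab}

\subsection{Rigidity at equal temperatures}

\begin{lem}\label{lem:rigid}
Assume $T_-=T_+=T$ and $\alpha<1$, and write $\MM=\MM_T$.
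\begin{enumerate}
\item The only solution of \eqref{eq:NL}-\eqref{eq:BC} on $(-\infty,0]$ which is bounded in $L^2_\omega$ is $\MM$.
\item Let $h$ solve $\partial_th=\LL_Th+\alpha\EE_h\Delta_v\MM$ and \eqref{eq:BC} on $(-\infty,0]$. If $h$ has zero mass and is bounded in $L^2_\omega$, then $h=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $\FF_T=\MM$. Let $\HH(f)=\int f\log(f/\MM)\ge0$. From $d=-\int v\cdot\nabla_vf$ and the Cauchy-Schwarz inequality we have $\II\ge d/\EE_f$. Therefore, for any coefficient $\Lambda=\Lambda(t)$, \eqref{eq:Ebal} and \eqref{eq:Hbal} give
\begin{equation}\label{eq:relent}
\ddt\HH(f)\le\frac{d\,(\Lambda-\EE_f)(\EE_f-T)}{T\,\EE_f}.
\end{equation}

(1) In this case $\Lambda-\EE_f=-(1-\alpha)(\EE_f-T)$. Thus $\HH(f_t)$ is non-increasing, and since it is bounded, $\EE_f-T\in L^2(-\infty,0)$. By Lemma \ref{lem:compact}, a subsequence of the translates $f(\cdot-k)$ converges to a bounded solution of $\partial_tg=\LL_Tg$ on $(-\infty,0]$ with unit mass. By Theorem \ref{theo:known}(2), $g=\MM$.

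There are therefore times $s_k\to-\infty$ with $f_{s_k}\to\MM$ in $L^2(\Omega\times\{|v|\le R\})$ for all $R$. Large velocities are controlled by $f\log(f/\MM)\le f^2+C\la v\ra^2f$, so $\HH(f_{s_k})\to0$. By monotonicity $\HH(f_t)=0$ for all $t$.

(2) Given $t_0<0$ and $e\in C([t_0,0])$, let $g$ solve $\partial_tg=\LL_Tg+e\,\Delta_v\MM$ with $g_{t_0}=0$. We claim that
\begin{equation}\label{eq:passive}
\|\EE_g\|_{L^2(t_0,0)}\le\|e\|_{L^2(t_0,0)}.
\end{equation}
For small $\kappa>0$, let $\MM+\kappa g^\kappa$ solve \eqref{eq:lin} with $H=0$, $\Lambda=T+\kappa e$ and datum $\MM$. Then $g^\kappa-g$ solves \eqref{eq:lin} with source field $\kappa e\nabla_vg$, so $g^\kappa\to g$ in $C([t_0,0];L^2_\omega)$. We integrate \eqref{eq:relent}, divide by $\kappa^2$ and let $\kappa\to0$. This gives $\int_{t_0}^0(e-\EE_g)\EE_g\ge0$, which implies \eqref{eq:passive}.

With $e=\alpha\EE_h$ we have $h_t=S_T(t-t_0)h_{t_0}+g_t$. Hence
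\begin{equation}\label{eq:passive2}
(1-\alpha)\|\EE_h\|_{L^2(t_0,0)}\le C\|h_{t_0}\|,
\end{equation}
and $\EE_h\in L^2(-\infty,0)$. Moreover $h_t=\alpha\int_{-\infty}^t\EE_{h_s}S_T(t-s)\Delta_v\MM\dd s$, so $\|h_t\|\le C\|\EE_h\|_{L^2(-\infty,t)}$. Letting $t_0\to-\infty$ in \eqref{eq:passive2} gives $\EE_h=0$, and then $h=0$.
\end{proof}

\subsection{Conclusion}
The proof of Theorem \ref{theo:Cauchy} gives one constant $K$ for all the parameters allowed in Theorem \ref{theo:stab}. Every NESS $\FF$ satisfies $\|\FF\|\le K$, and $\|\nabla_v\FF\|\le C$ by \eqref{eq:energy}. If $f$ is a solution, then $h=f-\FF$ satisfies
\begin{equation}\label{eq:h}
\partial_th=\LL_{\alpha\EE_f+(1-\alpha)\tau}h+\alpha\EE_h\Delta_v\FF.
\end{equation}
By \eqref{eq:energy}, $\|h_t\|\le Ce^{Ct}\|h_0\|$, with $C$ depending on $f$ only through $\sup_t\EE_{f_t}$.

We claim that there is $k$ such that, if $\alpha(T_+-T_-)\le1/k$ and $\sup_t\|f_t\|\le K$, then $\|h_t\|\le ke^{-t/k}\|h_0\|$ for all $t\ge0$. Suppose not. For each $k\ge2$ we find parameters, a NESS $\FF_k$, a solution $f_k\ne\FF_k$ and a first time $t_k$ at which equality holds. The growth bound forces $t_k\to\infty$. We apply Lemma \ref{lem:ancient} to
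\[
h_k=\frac{f_k(t_k+\cdot)-\FF_k}{\|f_k(t_k)-\FF_k\|},
\]
and Lemma \ref{lem:compact} to $f_k(t_k+\cdot)$ and $\FF_k$. We may assume that $\alpha_k\to\alpha$ and that $\tau_k\rightharpoonup\tau$ weakly-$*$. Since the energies converge strongly, we obtain a bounded solution $f$ of the limiting non-linear problem on $(-\infty,0]$, a NESS $\FF$ of that problem, and a bounded solution $h\not\equiv0$ of \eqref{eq:h} with zero mass.

If $\alpha=0$, this contradicts Theorem \ref{theo:known}(2). If $\alpha>0$, the limiting temperatures are all equal. Lemma \ref{lem:rigid} then gives $f=\FF=\MM_T$ and $h=0$, again a contradiction.

This proves the claim, and we set $\eps_0=\lambda=1/k$. Taking for $f$ a second NESS gives uniqueness. For a general solution, we use the growth bound up to the time after which $\|f_t\|\le K$, and the claim from then on. \qed

\section{Very small thermostats}\label{sec:micro}

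From now on $\iota\equiv0$, $\alpha\in(0,1]$, $\tau>0$ is constant, and $0\in\Omega$.

\subsection{The reduced model}
A \emph{device} is a triple $(p,q,\theta)$, where $p\ge0$ is a measurable function on $\R^d$ with $\sup p<1$, $0\le q\in L^1(\R^d)$, and $\theta\ge0$. The functions $p$ and $q$ will be the profiles of the cold and hot thermostats. The device is \emph{simple} if $\theta>0$ and if $p,q$ take finitely many values and have bounded supports.

For $\Lambda>0$ and $z\ge0$, put $b(s)=\frac23\Lambda s^3+\theta s^2$ and define on $\R^d$ the kernels
\begin{equation}\label{eq:kernels}
\kk_z=\int_0^\infty e^{-(1+z)s}\MM_{b(s)}\dd s,\qquad\ell_z=\int_0^\infty e^{-s}\Big(\int_0^sr^2e^{-zr}\dd r\Big)\Delta\MM_{b(s)}\dd s.
\end{equation}
Since $\|\Delta\MM_b\|_{L^1}\le C/b$, both are integrable, and they depend continuously in $L^1$ on $(\Lambda,\theta)\in(0,\infty)\times[0,\infty)$. As $\|\kk_z\|_{L^1}\le1$, the equations
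\begin{equation}\label{eq:w}
w=1+\kk_0*(pw),\qquad w_z=\kk_z*(pw_z)+\ell_z*(pw)
\end{equation}
have unique bounded solutions, given by Neumann series, and $0\le w\le(1-\sup p)^{-1}$. For a simple device these are also the unique solutions with $w-1,w_z\in L^2$. We define the continuous functions
\[
\Psi(\Lambda)=\int q\,w,\qquad\Gamma_z(\Lambda)=\frac1{1+z}\int q\,w_z.
\]

\subsection{Realization by BGK thermostats}
Given a simple device and a small $\eps>0$, we set
\begin{gather*}
p_0(x)=p(x/\eps),\qquad p_2(x)=\eps\,q(x/\eps),\qquad p_1=1-p_0-p_2\ge0,\\
\theta_0=\eps^2\theta,\qquad\theta_1=\tau,\qquad\theta_2=\alpha^{-1}\eps^{-d-1},
\end{gather*}
and we consider, with specular reflection,
\begin{equation}\label{eq:scaled}
\partial_tf+v\cdot\nabla_xf=\eps^2\CC_\Lambda f+\varrho_f\sum_{i=0}^2p_i\MM_{\theta_i}-f,\qquad\Lambda=\alpha\EE_f+(1-\alpha)\tau.
\end{equation}
This is an instance of \eqref{eq:NL}. Indeed, $\eps^{2d}f(t/\eps^2,x,\eps^2v)$ solves \eqref{eq:NL} with bath temperature $\eps^{-4}\tau$, BGK temperatures $\eps^{-4}\theta_i$ and rates $\eps^{-2}p_i$. These rates take finitely many values, so finitely many thermostats are involved.

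In the rest of this section we use the variables of \eqref{eq:scaled}. For a constant $\Lambda>0$, let $\FF$ be the steady state of the corresponding linear equation. Let
\[
\TT_z=1+z+v\cdot\nabla_x-\eps^2\CC_\Lambda,
\]
with specular reflection, and let $h$ be the zero-mass solution of
\[
\TT_zh=\varrho_h\sum_ip_i\MM_{\theta_i}+\eps^2\Delta_v\FF.
\]
We set $\Psi^\eps(\Lambda)=\alpha(\EE_\FF-\tau)$ and $\Gamma^\eps_z(\Lambda)=\alpha\EE_h$. The NESS are in bijection with the solutions of $\Lambda=\tau+\Psi^\eps(\Lambda)$. In the notation of Lemma \ref{lem:resolvent} for the unscaled equation,
\begin{equation}\label{eq:GammaD}
\Gamma^\eps_z(\Lambda)=\alpha D(\eps^{-4}\Lambda,\eps^{-2}z),\qquad(\Psi^\eps)'=\Gamma_0^\eps.
\end{equation}

\begin{prop}\label{prop:reduction}
Fix a simple device and $z\ge0$. As $\eps\to0$, $\Psi^\eps\to\Psi$ and $\Gamma_z^\eps\to\Gamma_z$ locally uniformly on $(0,\infty)$. For small $\eps$, all solutions of $\Lambda=\tau+\Psi^\eps(\Lambda)$ lie in a fixed compact subset of $(0,\infty)$.
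\end{prop}

By Theorem \ref{theo:known}(2) and Lemma \ref{lem:resolvent}, applied without BGK terms, $\TT_z^{-1}$ is a positive operator on $L^2_\omega$ and is also defined on $\Div_vL^2_\omega$. For $\sigma\in L^2(\Omega)$ let
\[
K^z_i\sigma=\int\TT_z^{-1}(\sigma\MM_{\theta_i})\dd v.
\]
The operator $(1+z)K_i^z$ is positive and preserves integrals. It also preserves constants, because radial functions of $v$ satisfy the specular condition. It is therefore a contraction of $L^2(\Omega)$. Moreover $|K_i^z\sigma|\le K_i^0|\sigma|$. Let $B=\{|x|<R\eps\}$, where $R$ is fixed so that $B$ contains the supports of $p_0$ and $p_2$.

\begin{lem}\label{lem:gap}
Uniformly in $\Lambda>0$ and in small $\eps$,
\[
\|K_1^0\sigma\|_2\le(1-c)\|\sigma\|_2\quad\text{if }\int_\Omega\sigma=0.
\]
Moreover $\|\Ind_BK_1^0\|_{L^2\to L^2}\to0$ as $\eps\to0$, uniformly in $\Lambda>0$.
\end{lem}

\begin{proof}
Write $f[\sigma]=\TT_0^{-1}(\sigma\MM_\tau)$ and $V^2=1+\eps^2\Lambda$. As in \cite{CELMM}, the homogeneous solution is a mixture of Maxwellians:
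\[
\bar f:=f[1]=\int_0^\infty e^{-s}\MM_{T(s)}\dd s,\qquad T(s)=\tau e^{-2\eps^2s}+\Lambda(1-e^{-2\eps^2s}).
\]
We have $e^{-2s}\min(\tau,2s)\le T(s)/V^2\le\tau+2s$. Consequently $\EE_{\bar f}\ge cV^2$ and $\int|v|^4\bar f\le CV^4$, and $\int_{|v|\le\kappa V}\bar f\to0$ uniformly as $\kappa\to0$. The moments $\varrho$, $j$, $P$ of $f=f[\sigma]$ against $1$, $v$, $v\otimes v$ satisfy $\varrho=K_1^0\sigma$ and
\begin{equation}\label{eq:momentum}
(1+\eps^2)j+\Div_xP=0\quad\text{in }\Omega.
\end{equation}

\smallskip\noindent\emph{Step 1.} Positivity gives $f[\sigma]^2\le\bar f\,f[\sigma^2]$ for bounded $\sigma$, and such $\sigma$ suffice by density. Thus
\[
X^2:=\int_\OO\frac{(f-\varrho\bar f)^2}{\bar f}\le\|\sigma\|_2^2-\|\varrho\|_2^2.
\]
By the Cauchy-Schwarz inequality, $\|j\|_2\le CVX$ and $\|P-\EE_{\bar f}\,\varrho\,\mathrm{Id}\|_2\le CV^2X$. Hence $\|\nabla\varrho\|_{H^{-1}(\Omega)}\le CX$ by \eqref{eq:momentum}. Ne\v cas' inequality \cite{Nec} states that $\|\varrho\|_2\le C\|\nabla\varrho\|_{H^{-1}}$ for functions of zero mean on a bounded connected Lipschitz domain. So $\|\varrho\|_2^2\le C(\|\sigma\|_2^2-\|\varrho\|_2^2)$, which is the first claim.

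\smallskip\noindent\emph{Step 2.} Let $\sigma\ge0$ have integral one. The spherical average of $\int_\Omega f\dd x$ solves $(1-\eps^2\CC_\Lambda)g=\MM_\tau$, so it equals $\bar f$. We test \eqref{eq:momentum} with $\varphi(x)\,x/\sqrt{\eps^2+|x|^2}$, a multiplier of Lions-Perthame type \cite{LP}, where $0\le\varphi\in C_c^\infty(\Omega)$ equals $1$ near $0$. The Jacobian matrix of $x/\sqrt{\eps^2+|x|^2}$ is non-negative, and at least $c/\eps$ on $B$. Therefore
\[
\int_{B\times\R^d}|v|^2f\le C\eps\int_\OO(|v|+|v|^2)f\le C\eps V^2,\qquad\int_B\varrho\le\int_{|v|\le\kappa V}\bar f+\frac{C\eps}{\kappa^2}.
\]
So $\Ind_BK_1^0$ tends to zero uniformly as an operator on $L^1$. The second claim follows from $(K_1^0\sigma)^2\le K_1^0(\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
\emph{Step 1. (A stability estimate)} Let $\sigma$ have zero mean and satisfy $\sigma=\sum_iK_i^z(p_i\sigma)+g$. We claim that, uniformly in $\Lambda>0$ and in small $\eps$,
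\begin{equation}\label{eq:stabK}
\|\sigma\|_2\le C\|g\|_2.
\end{equation}
We have $\sigma-K_1^z\sigma=\sum_{i=0,2}(K_i^z-K_1^z)(p_i\sigma)+g$. By Lemma \ref{lem:gap} if $z=0$, and by $\|K_1^z\|\le(1+z)^{-1}$ if $z>0$, this gives $\|\sigma\|_2\le C\|\Ind_B\sigma\|_2+C\|g\|_2$. On the other hand,
\[
\|\Ind_B\sigma\|_2\le(\sup p+\eps\sup q)\|\Ind_B\sigma\|_2+\|\Ind_BK_1^0\|\,\|\sigma\|_2+\|g\|_2.
\]
Since $\sup p<1$, the second part of Lemma \ref{lem:gap} yields \eqref{eq:stabK}.

\medskip\noindent\emph{Step 2. (Location of the fixed points)} The density $\varrho=\varrho_\FF$ satisfies $\varrho=\sum_iK_i^0(p_i\varrho)$. We apply \eqref{eq:stabK} with $z=0$ to $\varrho-1$, for which $g=\sum_{i=0,2}(K_i^0-K_1^0)p_i$. This gives $\|\varrho-1\|_2\le C\eps^{d/2}$ for all $\Lambda>0$.

The energy balance is $(1+2\eps^2)\EE_\FF=2\eps^2\Lambda+\sum_i\theta_i\int p_i\varrho$, that is,
\begin{equation}\label{eq:Psieps}
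(1+2\eps^2)\Psi^\eps(\Lambda)=2\alpha\eps^2(\Lambda-\tau)+\int q(y)\varrho(\eps y)\dd y+O(\eps^d).
\end{equation}
The integral is non-negative and bounded, and this bound and the remainder are uniform in $\Lambda$. Hence $\Lambda=\tau+\Psi^\eps(\Lambda)$ implies $\tau/2\le\Lambda\le C$.

\medskip\noindent\emph{Step 3. (Bounds on the three populations)} From now on $\Lambda$ stays in a compact subset of $(0,\infty)$. For $V>0$ let
\[
\|f\|_{(V)}^2=V^d\int_\OO f^2\la v/V\ra^{2d+4},\qquad\text{so that}\quad\|\varrho_f\|_2\le C\|f\|_{(V)}.
\]
There is $A$ such that, for $V\ge A\eps$ and small $\eps$,
\begin{equation}\label{eq:V}
\TT_zf=S+\eps\Div_vH\quad\Longrightarrow\quad\|f\|_{(V)}+\|\eps\nabla_vf\|_{(V)}\le C\big(\|S\|_{(V)}+\|H\|_{(V)}\big),
\end{equation}
and likewise for $\TT_0$. To see this, repeat the computation of Lemma \ref{lem:energy} with $\varpi=\la v/V\ra^{2d+4}$. The boundary term vanishes because $\varpi$ is radial. The term $\eps^2(\Lambda\Delta\varpi-v\cdot\nabla\varpi+d\,\varpi)$ is at most $\varpi$ for large $A$, and $\eps|\nabla\varpi|\le C\varpi$. We shall use $V_0=A\eps$, $V_1=1$ and $V_2=\sqrt{\theta_2}$, for which $\|\sigma\MM_{\theta_i}\|_{(V_i)}\le C\|\sigma\|_2$.

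Let $\sigma_0=p_0\varrho$, $\sigma_1=p_1\varrho-1$, $\sigma_2=p_2\varrho$, and
\[
f_i=\TT_0^{-1}(\sigma_i\MM_{\theta_i}),\qquad g_i=\TT_z^{-1}(\eps^2\Delta_vf_i),\qquad h_i=\TT_z^{-1}(p_i\varrho_h\MM_{\theta_i})+g_i.
\]
Then $\FF=\bar f+\sum f_i$ and $h=\TT_z^{-1}(\eps^2\Delta_v\bar f)+\sum h_i$. The first term of $h$ does not depend on $x$ and has zero density. Thus
\[
\varrho=1+\sum_i\varrho_{f_i},\qquad\varrho_h=\sum_i\varrho_{h_i}=\sum_iK_i^z(p_i\varrho_h)+\sum_i\varrho_{g_i}.
\]
Step 2 gives $\|\sigma_i\|_2\le C\eps^{d/2}$. We apply \eqref{eq:V} to $f_i$, then \eqref{eq:V} to $g_i$ with $H=\eps\nabla_vf_i$, then \eqref{eq:stabK} to $\varrho_h$, and finally \eqref{eq:V} to $h_i$. We obtain
\[
\|f_i\|_{(V_i)}+\|h_i\|_{(V_i)}+\|\varrho_h\|_2\le C\eps^{d/2}.
\]
The bounds on $f_2$ and $h_2$ carry an extra factor $\eps$, since $p_2\le C\eps$. As $h$ has zero mass, its energy balance reads
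\begin{equation}\label{eq:Gammaeps}
(1+z+2\eps^2)\Gamma_z^\eps(\Lambda)=\int q(y)\varrho_h(\eps y)\dd y+O(\eps^2).
\end{equation}

\medskip\noindent\emph{Step 4. (The limit)} Let $\eps\to0$ and $\Lambda_\eps\to\Lambda>0$, and set $y=x/\eps$. By Step 3, the functions $\varrho(\eps y)-1$ and $\varrho_h(\eps y)$, extended by zero, converge weakly in $L^2(\R^d)$ along a subsequence. Call the limits $w-1$ and $w_z$.

The population $i=2$ does not contribute to them. The functions $f_1(\eps y,v)$ and $h_1(\eps y,v)$ are bounded in $L^2(\la v\ra^{2d+4}\dd y\dd v)$, and their weak limits are annihilated by $v\cdot\nabla_y$. Being square integrable, these limits vanish.

The functions $\eps^df_0(\eps y,\eps u)$ and $\eps^dh_0(\eps y,\eps u)$ are bounded in the same space. Their weak limits $F$ and $G$ satisfy $w=1+\varrho_F$, $w_z=\varrho_G$ and, on $\R^d\times\R^d$,
\[
(1+u\cdot\nabla_y-\Lambda\Delta_u)F=pw\,\MM_\theta,\qquad(1+z+u\cdot\nabla_y-\Lambda\Delta_u)G=pw_z\MM_\theta+\Delta_uF.
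\]
We take the Fourier transform in $(y,u)$ and integrate along characteristics. Square integrability excludes the growing homogeneous solutions, so for $r\ge0$,
\begin{align*}
\widehat F(\xi,r\xi)&=\widehat{pw}(\xi)\int_r^\infty e^{-(s-r)-\Lambda(s^3-r^3)|\xi|^2/3-\theta s^2|\xi|^2/2}\dd s,\\
\widehat G(\xi,0)&=\widehat{\kk_z}(\xi)\,\widehat{pw_z}(\xi)-|\xi|^2\int_0^\infty r^2e^{-(1+z)r-\Lambda r^3|\xi|^2/3}\,\widehat F(\xi,r\xi)\dd r.
\end{align*}
The first line at $r=0$ is the first equation of \eqref{eq:w}. Substituting the first line into the second gives the other one. The limits are thus unique, and we conclude by \eqref{eq:Psieps} and \eqref{eq:Gammaeps}.
\end{proof}

\section{Proof of Theorem \ref{theo:counter}}\label{sec:counter}

\subsection{An instability criterion}
We adapt the classical passage from linear to non-linear instability, see \cite[Section 5.1]{Henry}, so that the initial data remain probability densities.

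\begin{lem}\label{lem:unstable}
Let $\FF=\FF_\Lambda$ be a NESS of \eqref{eq:NL}-\eqref{eq:BC} with $\alpha D(\Lambda,z_0)>1$ for some $z_0>0$. Then $\FF$ is unstable in the sense of Theorem \ref{theo:counter}\textup{(2)}.
\end{lem}

\begin{proof}
By Lemma \ref{lem:resolvent} there is $z>z_0$ with $\alpha D(\Lambda,z)=1$. Then $\mathsf R_z\nabla_v\FF$ is an eigenfunction, with eigenvalue $z$, of the linearized operator $g\mapsto\LL_\Lambda g+\alpha\EE_g\Delta_v\FF$. The linearized equation is well posed by Lemma \ref{lem:wp}, \eqref{eq:energy} and Picard iteration. Its time-one map $\mathsf U$, on the zero-mass subspace of $L^2_\omega$, has spectral radius $r\ge e^z>1$.

Let $f$ be a solution and $h=f-\FF$. If $\|h_0\|$ is small, \eqref{eq:h} and \eqref{eq:energy} give $\sup_{t\le1}\|h_t\|^2+\int_0^1\|\nabla_vh\|^2\le C\|h_0\|^2$. The equation for $h$ differs from the linearized one by $\alpha\EE_h\Delta_vh$. Hence, by \eqref{eq:energy} again,
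\[
\|h_1-\mathsf Uh_0\|\le C\|h_0\|^2.
\]

Choose $1<r_1<r<r_2<r_1^2$, so that $\|\mathsf U^j\|\le Cr_2^j$. By the uniform boundedness principle, $r_1^{-j}\|\mathsf U^jg\|$ is unbounded for some $g$. Every zero-mass function is a multiple of a difference of two elements of $\PP_\omega$, so we may assume $\FF+g\in\PP_\omega$. There are arbitrarily large $k$ such that $r_1^{-j}\|\mathsf U^jg\|\le r_1^{-k}\|\mathsf U^kg\|$ for all $j\le k$. For such $k$ set $h_0=\delta g/\|\mathsf U^kg\|$. Then $\FF+h_0\in\PP_\omega$ if $k$ is large, and $\|\mathsf U^jh_0\|\le\delta r_1^{j-k}$ for $j\le k$.

If $j\le k$ and $\|h_i\|\le2\delta r_1^{i-k}$ for all $i<j$, then
\[
\|h_j-\mathsf U^jh_0\|\le C\delta^2\sum_{i<j}r_2^{j-1-i}r_1^{2(i-k)}\le C'\delta^2r_1^{2(j-k)}.
\]
Fix a small $\delta$, independent of $k$, with $C'\delta\le1/2$. By induction the bound holds up to $j=k$. Thus $\|h_k\|\ge\delta/2$, whereas $\|h_0\|\le\delta r_1^{-k}$ is arbitrarily small.
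\end{proof}

\subsection{Construction of the thermostats}
Given $\tau>0$, we consider triples $(\Psi,\Gamma,\Gamma^*)$ of continuous functions on $(0,\infty)$ and two properties:
\begin{itemize}
\item[$(\mathrm P_N)$] the function $\tau+\Psi(\Lambda)-\Lambda$ changes sign at least $N$ times;
\item[$(\mathrm P_*)$] $\Gamma<1<\Gamma^*$ at every zero of $\tau+\Psi(\Lambda)-\Lambda$.
\end{itemize}
Suppose that a sequence of triples converges locally uniformly, and that the zeros stay in a fixed compact subset of $(0,\infty)$. If the limit has one of these properties, so do all but finitely many terms. The condition on the zeros holds whenever the functions $\Psi$ are non-negative and uniformly bounded. We start from an explicit triple and use this observation four times. Each parameter is fixed before the next one is chosen.

\medskip\noindent\emph{Step 1. (Explicit triples)} Let $0\le Q\in L^1\cap L^2(\R)$ vanish on $(-\infty,0)$, and set
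\begin{equation}\label{eq:explicit}
\Psi(\Lambda)=\int_0^\infty Q(Y)e^{-Y/\sqrt\Lambda}\dd Y,\qquad\Gamma=\Psi',\qquad\Gamma^*=\Psi'+\frac\Psi{2\Lambda}.
\end{equation}

For $(\mathrm P_*)$, take $Q=2Ye^{-Y}$ and $\tau=1/36$. Then $\Psi=2\Lambda/(1+\sqrt\Lambda)^2$. The function $(\tau+\Psi)/\Lambda$ is decreasing and equals $1$ at $\Lambda=1/4$. At that point
\[
\Gamma=\frac{16}{27}<1<\frac{28}{27}=\Gamma^*.
\]

For $(\mathrm P_N)$, take $\tau=1$ and $Q=8Y^2\sum_{j=1}^Nb^{-2j}\exp(-b^{-2j}Y)$, with $b>16N+1$. Then
\[
\frac{\Psi(\Lambda)}\Lambda=\sum_{j=1}^Ng\big(b^{-2j}\sqrt\Lambda\big),\qquad g(s)=\frac{16s}{(1+s)^3}\le16\min(s,s^{-2}).
\]
For $1\le j\le N$, the ratio $(\tau+\Psi)/\Lambda$ is at least $g(1)=2$ at $\sqrt\Lambda=b^{2j}$, and at most $(16N+1)/b<1$ at $\sqrt\Lambda=b^{2j+1}$.

\medskip\noindent\emph{Step 2. (Diffusion with a trap)} For $\mu\in(0,1)$, let $a(Y)=\mu^2$ if $Y<0$ and $a(Y)=1$ if $Y>0$. For $\zeta\ge0$, consider the bounded $C^1$ solutions on $\R$ of
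\begin{equation}\label{eq:ODE}
aW-\Lambda W''=1,\qquad(\zeta+a)W_\zeta-\Lambda W_\zeta''=W''.
\end{equation}
With $X=Y/\sqrt\Lambda$ and $\kappa=(1-\mu)/\mu$, we have
\[
W=1+\kappa e^{-X}\quad(X>0),\qquad W=\mu^{-2}-\kappa\mu^{-1}e^{\mu X}\quad(X<0),
\]
and $W_0=\partial_\Lambda W$. For $\zeta>0$, put $s_+=\sqrt{1+\zeta}$ and $s_-=\sqrt{\mu^2+\zeta}$. Matching at $X=0$ gives
\[
\frac{\Lambda\zeta}\kappa W_\zeta=\begin{cases}e^{-X}-c_+e^{-s_+X},&X>0,\\(1+\mu-c_+)e^{s_-X}-\mu e^{\mu X},&X<0,\end{cases}\qquad1-c_+=\frac{s_+-1+\mu^2-\mu s_-}{s_++s_-}.
\]
Take $\zeta=\mu\to0$. Both $(1-c_+)/\mu$ and $(s_+-1)/\mu$ tend to $1/2$. Hence $\kappa^{-1}W_\mu\to(1+X)e^{-X}/(2\Lambda)$, uniformly in $X>0$. Therefore the triple
\begin{equation}\label{eq:triple2}
\frac1\kappa\Big(\int QW,\ \int QW_0,\ \int QW_\mu\Big)
\end{equation}
converges locally uniformly to \eqref{eq:explicit}, and its first component is uniformly bounded. We fix $\mu$ such that \eqref{eq:triple2} has the required property.

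\medskip\noindent\emph{Step 3. (A device)} For $\delta\in(0,1)$, put $Y=\sqrt{\delta/2}\,y_1$ and
\[
p(y)=1-\delta a(Y),\qquad q(y)=\kappa^{-1}\delta\sqrt{\delta/2}\;Q(Y)\,\Ind_{[0,1]^{d-1}}(y_2,\dots,y_d),\qquad\theta=0.
\]
Let $z=\delta\zeta$ with $\zeta\in\{0,\mu\}$. The functions $W^\delta=\delta w$ and $W_\zeta^\delta=\delta w_z$ depend only on $Y$, and $0\le W^\delta\le\mu^{-2}$. For this device,
\[
\Psi=\frac1\kappa\int QW^\delta,\qquad\Gamma_z=\frac1{\kappa(1+z)}\int QW_\zeta^\delta.
\]
We claim that $W^\delta-W$ and $W^\delta_\zeta-W_\zeta$ tend to $0$ in $L^2(\R)$ as $\delta\to0$, locally uniformly in $\Lambda$. By scaling, $W^\delta$ and $\Lambda W_\zeta^\delta$ are functions of $Y/\sqrt\Lambda$, so we may take $\Lambda=1$.

In the variable $Y$, the kernels \eqref{eq:kernels} have symbols
\[
\widehat{\kk_z}=\int_0^\infty e^{-(1+z)s-\delta s^3\xi^2/6}\dd s,\qquad\widehat{\ell_z}=-\frac{\delta\xi^2}2\int_0^\infty e^{-s-\delta s^3\xi^2/6}\int_0^sr^2e^{-zr}\dd r\dd s.
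\]
The function $(1-\widehat{\kk_z})/\delta$ lies in $[0,\zeta+\xi^2]$ and tends to $\zeta+\xi^2$. Let $\mathsf N$ be the Fourier multiplier with symbol $-\widehat{\ell_z}/(1-\widehat{\kk_0})$. This symbol tends to $1$, and it lies in $[0,1]$ because $xe^{-x}\le1-e^{-x}$. Finally, a bounded solution of $U=\kk_z*(pU)+g$ satisfies $\|U\|_2\le\|g\|_2/(\delta\mu^2)$.

By \eqref{eq:w} and \eqref{eq:ODE}, $U=W^\delta-W$ solves such an equation, with kernel $\kk_0$ and
\[
g=\kk_0*W-W-\delta\,\kk_0*W''.
\]
Since $W'\in H^1$, we have $\|g\|_2=o(\delta)$. This proves the first half of the claim.

Next, $pW^\delta$ is the sum of $W$, a constant and an $L^2$ function, and \eqref{eq:w} gives $\kk_0*(pW^\delta)-pW^\delta=\delta(aW^\delta-1)$. Hence
\[
\delta^{-1}\ell_z*(pW^\delta)=\mathsf N(aW^\delta-1)\longrightarrow aW-1=W''\quad\text{in }L^2.
\]
The function $U=W^\delta_\zeta-W_\zeta$ solves $U=\kk_z*(pU)+g$ with
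\[
g=\kk_z*W_\zeta-W_\zeta-\delta\,\kk_z*(aW_\zeta)+\ell_z*(pW^\delta).
\]
Since $W_\zeta\in H^2$, we get $g/\delta\to W_\zeta''-(\zeta+a)W_\zeta+W''=0$ in $L^2$. The claim is proved.

Thus $(\Psi,\Gamma_0,\Gamma_{\delta\mu})$ converges locally uniformly to \eqref{eq:triple2}, with $\Psi$ uniformly bounded. We fix $\delta$ such that this triple has the required property, and we set $z=\delta\mu>0$.

\medskip\noindent\emph{Step 4. (A simple device)} Replace $(p,q,0)$ by $(p\Ind_{|y|\le k},q_k,1/k)$, where $q_k\to q$ in $L^1$ and each $q_k\ge0$ takes finitely many values and has bounded support. Let $\Lambda_k\to\Lambda>0$. The kernels converge in $L^1$, so by dominated convergence in the Neumann series, the solutions of \eqref{eq:w} converge pointwise and boundedly. Hence $(\Psi,\Gamma_0,\Gamma_z)$ converges locally uniformly, with $\Psi$ uniformly bounded. For large $k$ we obtain a simple device with the required property.

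\medskip\noindent\emph{Step 5. (Conclusion)} By Proposition \ref{prop:reduction}, the triple $(\Psi^\eps,\Gamma_0^\eps,\Gamma_z^\eps)$ has the same property for small $\eps$.

If it is $(\mathrm P_N)$, then $\Lambda=\tau+\Psi^\eps(\Lambda)$ has at least $N$ solutions. The corresponding NESS have different energies, which proves (1).

If it is $(\mathrm P_*)$, then by \eqref{eq:GammaD} the function $\tau+\Psi^\eps(\Lambda)-\Lambda$ has negative derivative at each of its zeros. It therefore has at most one zero, and it has one by Theorem \ref{theo:exist}. At that zero $\Gamma_z^\eps>1$. By \eqref{eq:GammaD} and Lemma \ref{lem:unstable}, the unique NESS is unstable, which proves (2). \qed

\end{document}
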